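\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Sharp stability of the microstates free entropy at $R$-diagonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\begin{document}
\begin{abstract}
Nica, Shlyakhtenko and Speicher showed that, when the distribution of
$b=(y^*y)^{1/2}$ is prescribed, the microstates free entropy $\chi(y)$ is
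largest at the $R$-diagonal element $ub$. We prove that
$\chi(y)\le\chi(ub)-W_2(y,ub)^2/(2\|y\|^2)$, where $W_2$ is the free
Wasserstein distance, and that the constant $2$ is optimal. For the entries
of a $d\times d$ matrix we prove a similar inequality with no ultrafilter.
Its constant is at most $12/5$ for every $d$, and tends to the optimal value
$2$ as the entropy deficit tends to zero. The main tool is a transport
inequality for unitary orbits of Hermitian matrices, obtained from the
K\"ahler--Ricci flow.
\end{abstract}
\maketitle

\section{Introduction.}
Let $y$ be an element of a tracial $W^*$-probability space $(M,\tau)$, let
$b=(y^*y)^{1/2}$, and let $u$ be a Haar unitary $*$-free from $b$. One calls
$y$ $R$-diagonal if it has the $*$-distribution of $ub$ \cite{NS}. The main
theorem of Nica, Shlyakhtenko and Speicher \cite{NSS} says that Voiculescu's
microstates free entropy satisfies $\chi(y)\le\chi(ub)$, and that equality at
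a finite value forces $y$ to be $R$-diagonal. Hiai and Petz \cite{HP1}
treated such problems independently, also for several variables.

These results identify the maximizer but do not say how much entropy is lost
away from it. We measure the departure from $R$-diagonality by the
Wasserstein distance of Biane and Voiculescu \cite{BV}. For two $n$-tuples,
$W_2(Y,Y')^2$ is the infimum of $\sum_i\|Y_i-Y_i'\|_2^2$ over all
realizations of their $*$-distributions in a common tracial
$W^*$-probability space. This is a metric on $*$-distributions.

\begin{maintheorem}
Let $y\neq0$, and let $b$ and $u$ be as above. Then
$$\chi(y)\le\chi(ub)-\frac{W_2(y,ub)^2}{2\|y\|^2}.$$
The constant $2$ cannot be replaced by a smaller one, even if
$\chi(ub)-\chi(y)$ is assumed arbitrarily small.
\end{maintheorem}

This contains both the inequality of \cite{NSS} and its case of equality. It
also shows that if $\chi(y)>-\infty$, a $*$-moment of order $n$ of $y$ is
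within $n\|y\|^n(2\chi(ub)-2\chi(y))^{1/2}$ of the same moment of $ub$.

The second theorem of \cite{NSS} concerns the entries of a matrix, and is
stated for free entropy along an ultrafilter. We make it quantitative and
remove the ultrafilter.

\begin{maintheorem}
Let $Z=\sum_{i,j=1}^dX_{ij}\otimes e_{ij}\in M\otimes M_d$ satisfy
$\chi(\{X_{ij}\})>-\infty$. Let $X^0_{ij}$ be the entries of $Z_0=ub$, where
$b$ is distributed as $(Z^*Z)^{1/2}$, $u$ is a Haar unitary, and $u$, $b$,
$1\otimes M_d$ are $*$-free. Put
$$\delta=\chi(ub)-d^{-2}\chi(\{X_{ij}\})-\log d.$$
Then $\delta\ge0$, with equality exactly when $Z$ is $R$-diagonal and
$*$-free from $1\otimes M_d$, and
$$\frac1d\,W_2(\{X_{ij}\},\{X^0_{ij}\})^2\le
\min\Big\{\frac{12}5,\ 2+3\sqrt\delta\Big\}\,\|Z\|^2\,\delta .$$
For every $d$, the limiting constant $2$ as $\delta\to0$ is optimal.
\end{maintheorem}

Thus the maximal entropy of the entries is $d^2\chi(ub)-d^2\log d$. (The
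arXiv version of \cite{NSS} has the opposite sign on $d^2\log d$; a circular
$Z$ confirms the sign given here.) For $d\ge2$ we do not know whether the
constant $2$ works for all $\delta$. Our results concern only the microstates
entropy, which is now known to differ from the non-microstates entropy even
when it is finite \cite{OAI,Jek}.

Free transport inequalities were derived from matrix models by Hiai and Ueda
\cite{HU}. Hiai, Miyamoto and Ueda \cite{HMU} did the same for orbital free
entropy; see also \cite{BD}. Our passage from matrices to the limit follows
these papers. For unitary matrices they rely on the Ricci curvature of
$SU(N)$, which costs a factor $2$, even for a single unitary
\cite{HP4,Pop}.

To avoid this loss we write a microstate as $vp$, with $v$ unitary and $p$
positive, and make two separate moves. The eigenvalues of $v$ are spread
evenly, at a cost given by a known Fourier formula (see \cite{Gra}). The
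matrix $p$ is moved along its unitary orbit. There we prove a new transport
inequality by following the K\"ahler--Ricci flow through its collapses. The
monotonicity behind this step is familiar from the Ricci flow, notably from
the work of Hein and Naber \cite{HN}. An elementary lemma then shows that the
squared costs of the two moves add. For Theorem 2 the first move must take
place on all of $SU(N)$, and we improve the Bakry--\'Emery estimate \cite{BE}
for that group.

\section{Stability of microstates free entropy for $R$-diagonal elements.}
In this section we prove the following.

\begin{theorem}\label{thm:one}
Let $y\ne0$, $b=(y^*y)^{1/2}$, and let $u$ be a Haar unitary $*$-free from
$b$.
\begin{enumerate}
\item[(a)] $\chi(y)\le\chi(ub)-W_2(y,ub)^2/(2\|y\|^2)$.
\item[(b)] There is a sequence of elements $y$ of norm one along which the
deficit $\chi(ub)-\chi(y)$ is positive and tends to $0$, while
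$W_2(y,ub)^2/(\chi(ub)-\chi(y))$ tends to $2$.
\end{enumerate}
\end{theorem}

With a view to \S\ref{sec:mat}, the lemmas on microstates are stated for a
$d\times d$ matrix $Z$. For Theorem \ref{thm:one} take $d=1$ and $Z=y$.

\begin{notation}\mbox{}
\begin{itemize}
\item $\tr=N^{-1}\Tr$ on $M_N$, and $\|x\|_2^2=\tr(x^*x)$.
\item $\lambda_N$ is Lebesgue measure on $M_N$ for the inner product
$\Re\Tr(xy^*)$, and $\mu_N$ is the Haar probability measure on $U(N)$.
\item $\cO(a)$ is the unitary orbit of a self-adjoint matrix $a$, and $\pi_a$
is its invariant probability measure.
\item $\Ent(\cdot\,|\,\cdot)$ is classical relative entropy. For a random
unitary $v$ we put $H(v)=N^{-2}\Ent(\operatorname{law}(v)|\mu_N)$.
\item $L_v$ is the empirical eigenvalue measure of $v\in U(N)$.
\item For a probability measure $\rho$ on the circle,
$$\cI(\rho)=-\iint\log|\zeta-\zeta'|\,d\rho(\zeta)d\rho(\zeta')
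=\sum_{n\ge1}|\hat\rho(n)|^2/n.$$
\end{itemize}
\end{notation}

\subsection{Definitions and known results.}
Let $Z=\sum X_{ij}\otimes e_{ij}$, let $N=dk$, and write
$M_N=M_k\otimes M_d$. Let $\Gamma_R(Z;m,N,\epsilon)$ be the set of $x\in M_N$
with $\|x\|\le R$ whose $k\times k$ blocks have the $*$-moments of the
$X_{ij}$ up to order $m$, within $\epsilon$. Put
\begin{equation}\label{eq:chi}
\chi_d(Z)=\sup_R\inf_{m,\epsilon}\limsup_{N\in d\mathbb N}
\big[N^{-2}\log\lambda_N(\Gamma_R(Z;m,N,\epsilon))+\log N\big].
\end{equation}
By the definition of $\chi$ \cite{V2,V3,NSS},
$\chi_d(Z)=d^{-2}\chi(\{X_{ij}\})+\log d$; in particular $\chi_1=\chi$. With
$b$ and $Z_0$ as in Theorem 2, put
$$W(Z)=d^{-1/2}W_2(\{X_{ij}\},\{X^0_{ij}\}),\qquad
\delta(Z)=\chi(ub)-\chi_d(Z).$$
Multiplying $Z$ by $t>0$ multiplies $W$ by $t$ and does not change $\delta$.
We use three known results.

(A) Under $(v,p)\mapsto vp$, the measure $\lambda_N$ is the product of
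$\mu_N$ and a conjugation-invariant measure $\nu_N$ on the positive matrices.
Let $\Gamma^+_R(b;m,N,\epsilon)$ consist of the positive matrices of norm at
most $R$ whose first $m$ moments are within $\epsilon$ of those of $b$. For
$R>\|b\|$,
$$\inf_{m,\epsilon}\limsup_N
\big[N^{-2}\log\nu_N(\Gamma_R^+(b;m,N,\epsilon))+\log N\big]=\chi(ub),$$
and the same holds with $\liminf$. This is the computation of
\cite[\S2]{NSS}, together with the existence of the limit for one
self-adjoint variable \cite[5.6.2]{HP3}.

(B) Conjugate finitely many families of matrices by independent Haar
unitaries, leaving one more family fixed. Then the families are free up to
any given order and error, with probability tending to $1$ as $N\to\infty$,
uniformly over matrices of bounded norm \cite[Corollary 2.13]{V3}.

(C) Under $\mu_N$, the measure $L_v$ satisfies the large deviation principle
with speed $N^2$ and rate function $\cI$ \cite{HP2}.

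\subsection{Metrics on flag manifolds.}
Let $N=n_1+\dots+n_r$ and $K=U(n_1)\times\dots\times U(n_r)$. A tangent
vector to $U(N)/K$ at the base point is a skew-Hermitian block matrix $X$
with zero diagonal blocks. Positive numbers $g_{ij}=g_{ji}$ define the
invariant metric $\sum_{i\ne j}g_{ij}\Tr(X_{ij}X_{ij}^*)$. Its Ricci tensor
has the same form, with coefficients
$$n_i+n_j+\sum_{l\ne i,j}n_l\,
\frac{g_{ij}^2-(g_{il}-g_{jl})^2}{2g_{il}g_{jl}};$$
see \cite{Arv}. For $\ell=(\ell_1>\dots>\ell_r)$ let $g_\ell$ be the metric
with $g_{ij}=|\ell_i-\ell_j|$. These are the invariant K\"ahler metrics of
\cite[Chapter 8]{Bes}. For $g_\ell$ the fraction above equals $2$ if $l$ lies
between $i$ and $j$, and $0$ otherwise. Hence
\begin{equation}\label{eq:ric}
\Ric(g_\ell)=g_\kappa,\qquad\kappa_i=\sum_{j>i}n_j-\sum_{j<i}n_j .
\end{equation}

We regard functions on $U(N)/K$ as right $K$-invariant functions on $U(N)$,
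and integrate against $\mu_N$. For smooth $f>0$ put
$\Ent f=\int f\log f-\int f\,\log\int f$. For $i<j$ put
$I_{ij}(f)=\sum_X\int(Xf)^2/f$. Here $X$ runs over a $\Tr$-orthonormal basis
of the skew-Hermitian matrices supported in the blocks $(i,j)$ and $(j,i)$,
acting as left-invariant vector fields. The Fisher information for $g_\ell$
is then
$$I_\ell(f)=\sum_{i<j}\frac{I_{ij}(f)}{\ell_i-\ell_j}.$$

\begin{lemma}\label{lem:lsi}
For all smooth $f>0$ on $U(N)/K$,
$$\Ent f\le\frac{\ell_1-\ell_r}{2N}\,I_\ell(f).$$
\end{lemma}
\begin{proof}
Let $\Lambda(\ell)$ be the best constant in $\Ent f\le\Lambda I_\ell(f)$. We
use induction on $r$. For $r=1$ the space is a point and $\Lambda=0$.

Let $r\ge2$. Put $\ell(t)=\ell-2t\kappa$, and let $t_1<\infty$ be the first
time at which two coordinates of $\ell(t)$ meet. By \eqref{eq:ric},
$g(t)=g_{\ell(t)}$ solves $\partial_tg=-2\Ric$ on $[0,t_1)$. Its normalized
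volume is the invariant measure at all times. Let $f_t$ solve
$\partial_tf_t=\Delta_{g(t)}f_t$ with $f_0=f$. Then
$\frac d{dt}\Ent f_t=-I_{\ell(t)}(f_t)$. In the derivative of the Fisher
information, the Ricci term in Bochner's formula cancels the term due to the
changing metric:
$$\frac d{dt}I_{\ell(t)}(f_t)=-2\int f_t\,|\nabla^2\log f_t|^2\le0 .$$
So $\Ent f\le\Ent f_t+tI_\ell(f)\le(\Lambda(\ell(t))+t)I_\ell(f)$, that is,
\begin{equation}\label{eq:flow}
\Lambda(\ell)\le t+\Lambda(\ell(t)),\qquad t<t_1 .
\end{equation}

Call a pair $i<j$ collapsing if $\ell_i(t_1)=\ell_j(t_1)$. Merging the
collapsing blocks gives a larger group $K'$ and a shorter, strictly
decreasing list $\ell'$. Let $\bar f(x)=\int_{K'}f(xk)\,dk$. Then
$$\Ent f=\Ent\bar f+\int\Ent_{K'}\big(f(x\,\cdot)\big)\,d\mu_N(x).$$
The group $K'$ is a product of unitary groups, so it satisfies a logarithmic
Sobolev inequality with some finite constant $C$ (see \cite{MM}). Since $f$
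is $K$-invariant, the last integral is at most $C\sum I_{ij}(f)$, summed over
the collapsing pairs.

The functional $\sum I_{ij}(f)/(\ell_i(t_1)-\ell_j(t_1))$, summed over the
other pairs, is convex in $f$ and invariant under right translation by $K'$.
Its value at $\bar f$ is $I_{\ell'}(\bar f)$, which is therefore at most its
value at $f$. Consequently
$$\Ent f\le\Lambda(\ell')\sum_{\text{not collapsing}}
\frac{I_{ij}(f)}{\ell_i(t_1)-\ell_j(t_1)}
+C\sum_{\text{collapsing}}I_{ij}(f).$$
As $t\uparrow t_1$, the coefficients of the collapsing pairs in $I_{\ell(t)}$
tend to infinity, and the others tend to the coefficients in the first sum.
Hence $\limsup_{t\uparrow t_1}\Lambda(\ell(t))\le\Lambda(\ell')$.

Finally $\kappa_1-\kappa_r=2N-n_1-n_r\ge N$. By \eqref{eq:flow} and the
induction hypothesis,
$$\Lambda(\ell)\le t_1+\frac{\ell_1-\ell_r-2t_1(\kappa_1-\kappa_r)}{2N}
\le\frac{\ell_1-\ell_r}{2N}.\qedhere$$
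\end{proof}

\begin{proposition}\label{prop:orbit}
Let $a\in M_N$ with $0\le a\le1$. Every probability measure $\nu$ on
$\cO(a)$ has a coupling $(p,q)$ with $\pi_a$ such that
$$\E\|p-q\|_2^2\le2N^{-2}\Ent(\nu|\pi_a).$$
\end{proposition}
\begin{proof}
We may take $a$ diagonal, with eigenvalues $\ell_1>\dots>\ell_r$ of
multiplicities $n_i$, so that $\cO(a)=U(N)/K$. On a compact Riemannian
manifold, the inequality $\Ent\le\Lambda I$ implies that $\nu$ can be coupled
to the reference measure with mean squared distance at most $4\Lambda$ times
its relative entropy \cite{OV}. By Lemma \ref{lem:lsi}, $4\Lambda\le2/N$ for
$g_\ell$. Since $|\ell_i-\ell_j|\le1$,
$$\Tr([X,a]^2)=\sum_{i\ne j}(\ell_i-\ell_j)^2\Tr(X_{ij}X_{ij}^*)
\le g_\ell(X,X).$$
So $\Tr((p-q)^2)$ is at most the squared $g_\ell$-distance from $p$ to $q$.
Divide by $N$.
\end{proof}

The next lemma handles the eigenvalues of the unitary part.

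\begin{lemma}\label{lem:eig}
Let $v$ be a random element of $U(N)$ with $H(v)<\infty$. There is a
self-adjoint $\eta=\eta(v)$ such that $ve^{i\eta}$ has equally spaced
eigenvalues and
$$\E\|\eta\|_2^2\le2H(v)+\epsilon_N,$$
where $\epsilon_N\to0$ does not depend on the law of $v$.
\end{lemma}
\begin{proof}
Almost surely the eigenvalues of $v$ have distinct arguments
$0<\theta_1<\dots<\theta_N<2\pi$. Put $\xi_j=2\pi j/N-\theta_j$, and let
$\bar\xi$ be the mean of these numbers. Let $\eta$ act by $\xi_j-\bar\xi$ on
the $j$-th eigenvector. Then the eigenvalues of $ve^{i\eta}$ are equally
spaced.

The function $F(\theta)=2\pi L_v([0,\theta])-\theta$ is periodic. It
decreases with slope $-1$, except that at $\theta_j$ it jumps up by $2\pi/N$
to the value $\xi_j$. It crosses almost every level as often upwards as
downwards. Its distribution under $d\theta/2\pi$ is therefore that of
$\xi_J-T$, where $J$ and $T$ are independent and uniform on $\{1,\dots,N\}$
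and $[0,2\pi/N]$. Also $|\hat F(n)|=|\hat L_v(n)|/|n|$ for $n\ne0$. Hence
$$\|\eta\|_2^2\le\operatorname{Var}F=2G(L_v),\qquad
G(\rho)=\sum_{n\ge1}|\hat\rho(n)|^2/n^2 .$$
The functional $G$ is bounded and weakly continuous, and $G\le\cI$, with
equality at the uniform measure. By (C) and Varadhan's lemma,
$$\epsilon_N:=2N^{-2}\log\int e^{N^2G(L_w)}\,d\mu_N(w)\longrightarrow0 .$$
The variational formula for relative entropy gives
$\E G(L_v)\le H(v)+\epsilon_N/2$.
\end{proof}

The two moves are combined by the following inequality. The factor
$e^{i\eta}$ is split between the two sides of $q$, which removes the term of
first order in $\eta$.

\begin{lemma}\label{lem:pyth}
Let $0\le p,q\le1$ and $\eta=\eta^*$ in $M_N$. Then
$$\|p-e^{i\eta/2}qe^{i\eta/2}\|_2^2\le\|p-q\|_2^2+\|\eta\|_2^2 .$$
\end{lemma}
\begin{proof}
Write $e^{i\eta/2}=C+iS$ with $C=\cos(\eta/2)$ and $S=\sin(\eta/2)$, and put
$D=1-C$. Then $0\le D\le\eta^2/8$ and $S^2\le\eta^2/4$. We have
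$$\Re\tr(pe^{i\eta/2}qe^{i\eta/2})=\tr(pCqC)-\tr(pSqS).$$
So the left side of the inequality exceeds $\|p-q\|_2^2$ by
$$2\tr(D(pq+qp))-2\tr(pDqD)+2\tr(pSqS).$$
Now $pq+qp\le2$, $\tr(pDqD)\ge0$ and $\tr(pSqS)\le\tr(S^2)$. The excess is
thus at most $4\tr D+2\tr(S^2)\le\|\eta\|_2^2$.
\end{proof}

We turn to microstates. Suppose that $\|Z\|=1$. Fix diagonal matrices
$0\le b_N\le1$, with decreasing entries, converging in distribution to $b$.
Write $\cO_N=\cO(b_N)$ and $\pi_N=\pi_{b_N}$.

\begin{lemma}\label{lem:sets}
Suppose that $\|Z\|=1$ and $\chi_d(Z)>-\infty$. Then
$0\le\delta(Z)<\infty$, and there are $N_j\to\infty$ in $d\mathbb N$ such
that the sets
$$A_j=\{(v,p)\in U(N_j)\times\cO_{N_j}:\ vp\in\Gamma_1(Z;j,N_j,1/j)\}$$
satisfy
$(\mu_{N_j}\otimes\pi_{N_j})(A_j)\ge\exp(-N_j^2(\delta(Z)+2/j))$.
\end{lemma}
\begin{proof}
Let $R>1$, $m'$ and $\epsilon'$ be given. If $m$ is large and $\epsilon$ is
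small, then $vp\in\Gamma_R(Z;m,N,\epsilon)$ implies
$p\in\Gamma_R^+(b;m',N,\epsilon')$. By (A), $\chi_d(Z)\le\chi(ub)<\infty$.

Fix $j$. Choose $R>1$ for which the infimum in \eqref{eq:chi} exceeds
$\chi_d(Z)-1/j$. Choose $m',\epsilon'$ for which the $\limsup$ in (A) is less
than $\chi(ub)+1/j$. Write $p=w\Lambda w^*$, with $\Lambda$ diagonal and
decreasing. On $[0,R]$, convergence of moments implies $L^2$-convergence of
quantile functions. So by increasing $m$ and $N$ and decreasing $\epsilon$ we
can make $\|\Lambda-b_N\|_2$ uniformly small for
$vp\in\Gamma_R(Z;m,N,\epsilon)$. Moments are $\|\cdot\|_2$-Lipschitz on
bounded sets, so we can ensure that $vwb_Nw^*\in\Gamma_1(Z;j,N,1/j)$.

Let $A$ be the set in the statement, with $N$ in place of $N_j$. Since
$\nu_N$ is conjugation-invariant, integrating first over $(v,w)$ and then
over $\Lambda$ gives
$$\lambda_N(\Gamma_R(Z;m,N,\epsilon))\le
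(\mu_N\otimes\pi_N)(A)\,\nu_N(\Gamma_R^+(b;m',N,\epsilon')).$$
The required bound therefore holds for infinitely many $N\in d\mathbb N$.
\end{proof}

\begin{proposition}\label{prop:couple}
In the setting of Lemma \ref{lem:sets}, let $N=N_j$, and let $(v,p)$ have the
law $\mu_N\otimes\pi_N$ conditioned on $A_j$. Let $c\ge2$. Suppose that for
each $j$ there is a random self-adjoint $\eta$, conditionally independent of
$p$ given $v$, such that as $j\to\infty$:
\begin{enumerate}
\item[(i)] $\E\|\eta\|_2^2\le cH(v)+o(1)$;
\item[(ii)] jointly with $1\otimes M_d$, the unitary $ve^{i\eta}$ converges
in $*$-moments, in probability, to a Haar unitary $*$-free from
$1\otimes M_d$.
\end{enumerate}
Then $W(Z)^2\le c\,\delta(Z)$.
\end{proposition}
\begin{proof}
Put $H'=N^{-2}\,\E\Ent(\operatorname{law}(p\,|\,v)\,|\,\pi_N)$. By the chain
rule for relative entropy,
$$H(v)+H'=-N^{-2}\log(\mu_N\otimes\pi_N)(A_j)\le\delta(Z)+2/j .$$
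Given $v$, couple $p$ optimally to a matrix $q$ with law $\pi_N$. This can be
done measurably in $v$ \cite[Corollary 5.22]{Vil}, and with $(p,q)$
conditionally independent of $\eta$. Then $q$ is independent of $(v,\eta)$,
and $\E\|p-q\|_2^2\le2H'$ by Proposition \ref{prop:orbit}.

The matrix $q'=e^{-i\eta/2}qe^{i\eta/2}$ again has law $\pi_N$ and is
independent of $(v,\eta)$. Put $z=(ve^{i\eta})q'$. By (ii) and (B), the
blocks of $z$ converge in $*$-moments, in probability, to the entries of
$Z_0$. The blocks of $vp$ converge to the entries of $Z$. Since
$z=ve^{i\eta/2}qe^{i\eta/2}$, Lemma \ref{lem:pyth} gives
$$\E\|vp-z\|_2^2\le2H'+cH(v)+o(1)\le c\,\delta(Z)+o(1).$$
All the blocks are contractions, so their expected joint $*$-distributions
have a limit point. It is a tracial state, and its GNS representation
realizes $\{X_{ij}\}$ and $\{X_{ij}^0\}$ together, with
$d^{-1}\sum\|X_{ij}-X^0_{ij}\|_2^2\le c\,\delta(Z)$.
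\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(a)]
We may assume that $\|y\|=1$ and $\chi(y)>-\infty$. Apply Proposition
\ref{prop:couple} with $d=1$, $c=2$ and the matrix $\eta$ of Lemma
\ref{lem:eig}. Condition (ii) holds because $\tr((ve^{i\eta})^n)=0$ for
$0<|n|<N$.
\end{proof}

For optimality we need a lower bound on the entropy. For $d=1$ it is
contained in \cite{HP1}.

\begin{lemma}\label{lem:lower}
Let $Z=vb$, where $v$ is a unitary with distribution $\rho$, $b\ge0$, and
$v$, $b$, $1\otimes M_d$ are $*$-free. Then
$\chi_d(Z)\ge\chi(ub)-\cI(\rho)$.
\end{lemma}
\begin{proof}
Fix $R>\|b\|$, $m$ and $\epsilon$. By (B) there are $m'$, $\epsilon'$ and a
neighborhood $\mathcal V$ of $\rho$ with the following property for large
$N$. If $L_w\in\mathcal V$ and $p\in\Gamma_R^+(b;m',N,\epsilon')$, then the
product of independent Haar conjugates of $w$ and $p$ lies in
$\Gamma_R(Z;m,N,\epsilon)$ with probability at least $1/2$. Hence
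$$\lambda_N(\Gamma_R(Z;m,N,\epsilon))\ge
\tfrac12\,\mu_N\{w:L_w\in\mathcal V\}\,\nu_N(\Gamma_R^+(b;m',N,\epsilon')).$$
Now use (C) and the $\liminf$ form of (A).
\end{proof}

\begin{lemma}\label{lem:example}
In Lemma \ref{lem:lower}, take $d\rho=(1+2a\cos\theta)\,d\theta/2\pi$ and $b$
uniformly distributed on $[1-a^2,1]$, where $0<a\le1/2$. Then $\|Z\|=1$,
$\delta(Z)\le a^2$, and $W(Z)^2\ge(2-o(1))a^2$ as $a\to0$.
\end{lemma}
\begin{proof}
Here $\chi(ub)$ is finite, by the logarithmic energy formula of \cite{NSS},
and $\cI(\rho)=a^2$. So $\delta(Z)\le a^2$.

Realize $Z$ and $Z_0$ in a common space. Both are invertible, and their polar
parts $v$ and $u$ satisfy $\tau(v)=a$ and $\tau(u)=\tau(u^2)=0$. Put
$r=\|v-u\|_2$, so that $r\le\|Z-Z_0\|_2+2a^2$, and put $w=u^*v$. Then
$1-\Re w$ is positive with trace $r^2/2$. Also $\|\Im w\|_2\le r$ and
$\|\Im u\|_2=1/\sqrt2$. Therefore
$$a=\Re\tau(u(w-1))=\tau(\Re u\,(\Re w-1))-\tau(\Im u\,\Im w)
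\le\frac{r^2}2+\frac r{\sqrt2}.$$
This forces $r\ge(\sqrt2-o(1))a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(b)]
Take the elements of Lemma \ref{lem:example} with $d=1$. By part (a),
$(2-o(1))a^2\le W^2\le2\delta\le2a^2$.
\end{proof}

\section{Stability of free entropy for matrices.}\label{sec:mat}
In the notation of the previous section, Theorem 2 reads as follows.

\begin{theorem}\label{thm:two}
Let $Z\in M\otimes M_d$ with $\chi_d(Z)>-\infty$, and let $\delta=\delta(Z)$.
\begin{enumerate}
\item[(a)] $\delta\ge0$ and
$W(Z)^2\le\min\{12/5,\,2+3\sqrt\delta\}\,\|Z\|^2\delta$.
\item[(b)] $\delta=0$ if and only if $Z$ is $R$-diagonal and $*$-free from
$1\otimes M_d$.
\item[(c)] For every $d$ there is a sequence of elements $Z$ of norm one
along which $0<\delta\to0$ and $W(Z)^2/\delta\to2$.
\end{enumerate}
\end{theorem}

Spreading the eigenvalues of $v$ does not make it free from $1\otimes M_d$.
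We therefore replace Lemma \ref{lem:eig} by a transport inequality on the
group $SU(N)$, with the Riemannian metric given by $\tr$.

\begin{notation}
Let $(x_j)$ be a $\tr$-orthonormal basis of the self-adjoint matrices,
consisting of $1$ and of traceless matrices. Then
\begin{equation}\label{eq:compl}
\textstyle\sum_jx_jXx_j=N^2\tr(X)\,1\qquad(X\in M_N).
\end{equation}
For traceless $x=x^*$ put
$\partial_xf(U)=\frac d{dt}f(Ue^{itx})|_{t=0}$, and put $\partial_1=0$. Then
$[\partial_x,\partial_{x'}]=\partial_{i[x,x']}$. Abbreviate $\partial_{x_j}$
to $\partial_j$. Let $f=e^{N^2\phi}$ be a smooth probability density on
$SU(N)$, and let $\E$ be the expectation under $f$. Put
\begin{gather*}
h_j=\partial_j\phi,\qquad h=\textstyle\sum h_jx_j,\qquad s=\tr(h^2),\qquad
F=\E s,\\
J_{jk}=\partial_jh_k,\qquad\gamma=N^{-2}\textstyle\sum J_{jk}^2,\qquad
Q=\E\gamma .
\end{gather*}
Note that $\tr h=0$.
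\end{notation}

The Ricci curvature alone gives $Q\ge F/2$. The next lemma improves on this
by using the Hessian of $\phi$.

\begin{lemma}\label{lem:gamma}
There is an absolute constant $C_0$ such that, for $N\ge2$,
$$(1+C_0/N)\,Q\ \ge\ \max\Big\{\frac56F,\ F-\frac94\,\E s^2\Big\}.$$
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to $O(Q/N)$, with an absolute constant.

\emph{Step 1: a pointwise bound.} Let $T$ be the symmetric part of $J$, so
that $J_{jk}=T_{jk}+\frac12\tr(h\,i[x_j,x_k])$. By \eqref{eq:compl},
\begin{equation}\label{eq:comm}
\textstyle\sum_{j,k}\tr(x\,i[x_j,x_k])\,x_jx_k=-iN^2x\qquad(\tr x=0),
\end{equation}
and $\sum_j\|[h,x_j]\|_2^2=2N^2s$. Put $\sigma=N^{-2}\sum T_{jk}x_jx_k$,
which is self-adjoint. Then
$$A:=N^{-2}\textstyle\sum J_{jk}x_jx_k=\sigma-\frac i2h,\qquad
\gamma=\frac s2+N^{-2}\sum T_{jk}^2 .$$
Define
$$m=\tr\sigma,\quad S=\|\sigma-m\|_2^2,\quad Y=\|h^2-s\|_2^2,\quad
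C=\tr((\sigma-m)(h^2-s)),$$
so that $C^2\le SY$. Define $\beta$ by
$s\beta=N^{-2}\sum T_{jk}\tr(x_jhx_kh)$, with $\beta=0$ where $s=0$.

View $T$ as an operator on $M_N$, and give such operators the
Hilbert--Schmidt inner product divided by $N^2$. By \eqref{eq:compl}, the
operators $X\mapsto pXq$ and $X\mapsto p'Xq'$ have inner product
$\tr(p^*p')\tr(q^*q')$. So the four operators sending $X$ to $X$,
$(\sigma-m)X$, $X(\sigma-m)$ and $hXh$ are orthogonal. Their squared norms
are $1,S,S,s^2$, and their inner products with $T$ are $m,S,S,s\beta$.
Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\gamma\ge s/2+m^2+2S+\beta^2 .
\end{equation}

\emph{Step 2: integration by parts.} We have
$\E\,\partial_jg=-N^2\E(h_jg)$ for smooth $g$. Taking $g=h_js$ and summing
over $j$, we get
$$|\E(ms+s^2)|=2N^{-2}\big|\E\textstyle\sum h_jJ_{jk}h_k\big|
\le2N^{-1}\E(s\sqrt\gamma).$$
As $|m|\le\sqrt\gamma$, it follows that $\E s^2\le2\E(s\sqrt\gamma)$. By
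Cauchy--Schwarz, $\E s^2\le4Q$ and $\E(s\sqrt\gamma)\le2Q$. Thus
\begin{equation}\label{eq:id1}
\E(ms+s^2)\approx0 .
\end{equation}
Taking $g=\tr(x_jh^3)$ and summing over $j$ gives
$\E[\tr h^4+2\tr(\sigma h^2)+s\beta]=0$. By \eqref{eq:id1}, this yields
\begin{equation}\label{eq:id2}
\E(Y+2C+s\beta-s^2)\approx0 .
\end{equation}

Next take $g=h_kJ_{ln}$, and subtract the same identity with $j$ and $l$
interchanged. The result is
\begin{equation}\label{eq:master}
\E\big[J_{jk}J_{ln}-J_{lk}J_{jn}+h_k\,\partial_{i[x_j,x_l]}h_n
+N^2h_jh_kJ_{ln}-N^2h_lh_kJ_{jn}\big]=0 .
\end{equation}
We contract this in two ways. First sum over $j=k$ and $l=n$, and divide by
$N^4$. The five terms become, in order, $m^2$, $O(\gamma/N^2)$,
$O(\sqrt{s\gamma}/N^2)$, $ms$ and $O(s\sqrt\gamma/N)$. Since $s\le2\gamma$,
\begin{equation}\label{eq:id3}
\E(m^2+ms)\approx0 .
\end{equation}

Second, multiply \eqref{eq:master} by $N^{-4}\tr(x_kx_jx_lx_n)$ and sum over
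all indices. The first term becomes $\tr(A^*A)=\tr\sigma^2+s/4$. By
\eqref{eq:comm}, the third becomes $-i\tr(hA)$, with real part $-s/2$. The
fourth becomes $\tr(h^2A)$, with real part $\tr(\sigma h^2)$. The fifth
becomes $-s\beta$.

For the second term, consider the tensors $\sum J_{lk}\,x_k\otimes x_l$ and
$\sum J_{jn}\,x_j\otimes x_n$. In each, the squared moduli of the $N^4$
entries sum to $N^4\gamma$. The second term is $-N^{-5}$ times a sum of
products which pairs the entries of one tensor bijectively with those of the
other. Its modulus is therefore at most $\gamma/N$. Taking real parts and
using \eqref{eq:id3}, we obtain
\begin{equation}\label{eq:id4}
\E(S+C-s\beta)\approx F/4 .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:id1} and \eqref{eq:id3},
$\E m^2\approx\E s^2$. Take expectations in \eqref{eq:bessel}, subtract $\xi$
times \eqref{eq:id4}, and add $\theta$ times \eqref{eq:id2}. This gives
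\begin{align*}
Q+O(Q/N)\ge\Big(\frac12+\frac\xi4\Big)F
&+\E\big[(2-\xi)S+(2\theta-\xi)C+\theta Y\big]\\
&+\E\big[\beta^2+(\xi+\theta)s\beta+(1-\theta)s^2\big].
\end{align*}
For $\xi=2$ and $\theta=1$, the first bracket is $Y\ge0$ and the second is at
least $-\frac94s^2$. For $\xi=4/3$ and $\theta=3/10$, both brackets are
nonnegative, because $(11/15)^2<4\cdot\frac23\cdot\frac3{10}$ and
$(49/30)^2<4\cdot\frac7{10}$.
\end{proof}

\begin{proposition}\label{prop:su}
Let $f$ be a bounded probability density on $SU(N)$, and let
$H=N^{-2}\int f\log f$. Let $\mathcal W$ be the quadratic Wasserstein
distance from $f$ to Haar measure, for the geodesic distance. As
$N\to\infty$, uniformly in $f$:
\begin{enumerate}
\item[(a)] $\mathcal W^2\le(12/5+o(1))H$;
\item[(b)] if $0<D<(2/15)^2$ is fixed and $f\le e^{N^2D}$, then
$\mathcal W^2\le(2+3\sqrt D)H+o(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
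Let $f_t=e^{N^2\phi_t}$ solve $\partial_tf_t=N^{-2}\sum_j\partial_j^2f_t$
with $f_0=f$, and let $F(t)$, $Q(t)$ be associated with $f_t$. The equation
says that $f_t$ is carried by the vector field $-\nabla\phi_t$. Also each
$\partial_k$ commutes with the Laplacian. Hence, as in \cite{BE,OV},
$$H=\int_0^\infty F\,dt,\qquad\mathcal W\le\int_0^\infty\sqrt F\,dt,\qquad
F'=-2Q .$$
We will use the identity
\begin{equation}\label{eq:square}
\Big(\int_0^{t_*}\sqrt F\Big)^2
=2\int_0^{t_*}\sqrt{F(t)}\int_t^{t_*}\sqrt{F(t')}\,dt'\,dt .
\end{equation}
By Lemma \ref{lem:gamma}, $\sqrt F$ decays at exponential rate at least
$5/6-o(1)$. So \eqref{eq:square} with $t_*=\infty$ proves (a).

For (b), put $x=\sqrt D$, $t_0=3x$ and $r=1-3x/4$. Hamilton's estimate
\cite{Ham} says that a positive solution $g\le B$ of $\partial_tg=\Delta g$
on a compact manifold with $\Ric\ge0$ satisfies
$t|\nabla\log g|^2\le\log(B/g)$. In our scaling it reads $ts\le D-\phi_t$.
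Let $\phi_-$ be the negative part of $\phi_t$. For $n=1,2$ we have
$\E\phi_-^n=\int\phi_-^ne^{-N^2\phi_-}=O(N^{-2n})$. So for $t\ge t_0$,
$$\E s^2\le\frac DtF+\frac1{t^2}\,\E\big[\phi_-(D+\phi_-)\big]
\le\frac x3F+O(N^{-2}).$$

Let $t_*=\inf\{t>0:F(t)\le1/N\}$. The integral of $\sqrt F$ beyond $t_*$ is
$O(N^{-1/2})$. For $t_0\le t<t_*$, Lemma \ref{lem:gamma} now gives
$Q\ge(r-o(1))F$. Before $t_0$ we have $Q\ge(5/6-o(1))F$, and $r-5/6\le1/6$.
Hence, for $0<t\le t'<t_*$,
$$\sqrt{F(t')}\le e^{t_0/6}\,e^{-(r-o(1))(t'-t)}\sqrt{F(t)} .$$
By \eqref{eq:square}, and since $H\le D$,
$$\mathcal W^2\le\frac{2e^{x/2}}{1-3x/4}\,H+o(1).$$
The coefficient of $H$ is convex in $x$. It equals $2$ at $x=0$ and is less
than $12/5$ at $x=2/15$, so it is at most $2+3x$ in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that $\|Z\|=1$. By Lemma \ref{lem:sets}, $\delta\ge0$. Let
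$(v,p)$ be as in Proposition \ref{prop:couple}, and write $v=e^{i\alpha}v_0$
with $0\le\alpha<2\pi/N$ and $v_0\in SU(N)$. The map $v\mapsto v_0$ sends
Haar measure to Haar measure. So the density $f$ of $v_0$ satisfies
$N^{-2}\int f\log f\le H(v)$. Moreover, for any $D>\delta$, Lemma
\ref{lem:sets} gives $f\le e^{N^2D}$ once $j$ is large.

Couple $v_0$ optimally to a Haar distributed $u_0\in SU(N)$, using randomness
independent of $(v,p)$. Choose $\eta$ measurably so that $u_0=v_0e^{i\eta}$
and $\|\eta\|_2$ is the geodesic distance from $v_0$ to $u_0$. Then
$\|ve^{i\eta}-u_0\|\le2\pi/N$. The matrix $u_0$ is conjugation-invariant and
lies within $2\pi/N$ of a Haar unitary, so (B) and (C) give condition (ii) of
Proposition \ref{prop:couple}. By Proposition \ref{prop:su}, condition (i)
holds with $c=12/5$, and also with $c=2+3\sqrt D$ whenever
$\delta<D<(2/15)^2$. Letting $D\downarrow\delta$ proves (a), since
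$2+3\sqrt\delta\ge12/5$ when $\delta\ge(2/15)^2$.

If $\delta=0$, then $W(Z)=0$ by (a), so the entries of $Z$ and of $Z_0$ have
the same $*$-distribution. This says that $Z$ is $R$-diagonal and $*$-free
from $1\otimes M_d$. The converse is Lemma \ref{lem:lower} with $\rho$
uniform. This proves (b). Finally, (c) follows from (a) and Lemma
\ref{lem:example}.
\end{proof}

\end{document}
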